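# A sharp threshold for overscreening and hole formation in the orbital-free density functional theory of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy introduced by Lu, Moroz and Muratov for a graphene layer exposed to out-of-plane charges. We prove that every minimizer, including those that change sign, carries a finite induced charge, and we obtain an optimal decay rate at the neutrality point and an optimal bound on the net charge. For positive external charges, the product $ab$ of the two parameters of the model has the critical value $1/4$. If $ab\le 1/4$, the minimizer is unique and non-negative, and a non-zero response screens the charges exactly. If $ab>1/4$, a non-trivial minimizer among non-negative densities overscreens at the neutrality point, and for suitable positive charges all global minimizers change sign. We find the exact far-field asymptotics in both regimes. Finally, we disprove the conjecture that a single positive point charge always induces a non-negative density.

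## 1. Introduction

The charge carriers in graphene have a linear dispersion relation, so their kinetic and Coulomb energies scale in the same way. As a result, the response of the layer to an external charge extends over many length scales. The carriers also come in two types, electrons and holes, and even the sign of the induced density is not evident.

The Thomas–Fermi description of this response is due to DiVincenzo and Mele [4]. Katsnelson [6] formally derived the decay $(|x|\log|x|)^{-2}$ of the induced density. Moroz and Muratov [9] proved this law for positive out-of-plane point charges, together with uniqueness, positivity and exact screening. Their analysis uses the convexity of the Thomas–Fermi energy and a scalar comparison principle.

Both tools are lost in the model of Lu, Moroz and Muratov [8], which contains a non-local von Weizsäcker term. The main theorem of [8] gives a bounded, Hölder continuous minimizer that approaches the background density at infinity, with no rate. Non-trivial global minimizers are shown there to be unique and positive only for a positive background density and a small potential. Three questions are left open in [8, Secs. 1 and 3].

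1. Is the Coulomb energy of a sign-changing minimizer given by a convergent integral?
2. Does the non-negative minimizer for a point charge overscreen it, and decay with the formally predicted exponent?
3. Is the global minimizer for a positive point charge non-negative for all values of the parameters?

Affirmative answers to the last two questions were conjectured in [8]. The only later result on these questions known to us is in [9], where sign-changing minimizers are obtained for rapidly decaying potentials near the Thomas–Fermi limit. Potentials of that kind are not generated by positive charges.

There is a parallel with three-dimensional Thomas–Fermi–von Weizsäcker theory, where the density is non-negative by definition. Overscreening for the classical exponent $5/3$ was proved by Benguria, Brezis and Lieb [1]. For the exponent $3/2$, Benguria and Siedentop [3] obtained exact neutrality on one side of a critical coupling and an upper bound on the excess charge on the other side; see also [7, Sec. VII].

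In this paper we answer the three questions for potentials generated by compactly supported charges. The first has an affirmative answer (Theorem 3.1). The second has an affirmative answer exactly when $ab>1/4$ (Theorem 3.2). The same threshold decides whether global minimizers are non-negative for all positive external charges (Theorem 3.3). The third question has a negative answer (Theorem 3.4).

Our approach relates the non-local Euler–Lagrange system to a damped linear oscillator, for which $ab=1/4$ is critical damping. Several ingredients are borrowed. The quadratic quantity in Lemma 5.1 is the analogue of one used by Benguria and Lieb [2], and the linear comparison in Lemma 5.2 follows [3]. Lemma 5.3 is a weighted, non-local variant of Weinberger's invariant convex sets [12]. The reduction to an evolution in $\log|x|$ appears formally, for the Thomas–Fermi model, in [6].

Sec. 2 describes the model and Sec. 3 states the results. Sec. 4 collects facts about the half-Laplacian. Sec. 5 contains pointwise bounds and a criterion for minimality. Theorems 3.1 and 3.2 are proved in Sec. 6, and Theorems 3.3 and 3.4 in Sec. 7.

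## 2. Model

Write $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^2$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of $\mathring H^{1/2}(\mathbb R^2)$, so that
$$\|v\|^2=\frac1{4\pi}\iint\frac{|v(x)-v(y)|^2}{|x-y|^3}\,dx\,dy .$$

The external charges form a finite signed measure $\mu$ with compact support in $\mathbb R^2\times[0,\infty)$ and total mass $Z$. They generate the potential $V=-H$, where
$$H(x)=\int\frac{d\mu(y,z)}{((1+z)^2+|x-y|^2)^{1/2}},\qquad \sigma(x):=\Lambda H(x)=\int\frac{(1+z)\,d\mu(y,z)}{((1+z)^2+|x-y|^2)^{3/2}}. \tag{2.1}$$
Thus $H\in\mathring H^{1/2}$, $\sigma=O(|x|^{-3})$ and $\int\sigma=2\pi Z$.

Let $a,b>0$, and let $\bar\rho=\bar u^2$, with $\bar u\ge0$, be the background density. Negative backgrounds reduce to this case by symmetry. For a signed density $\rho=|u|u$, the energy of [8, Sec. 3] is
$$E(\rho)=a\|u-\bar u\|^2+\int\Big(\tfrac23|u|^3-\tfrac23\bar u^3-\bar u(\rho-\bar\rho)\Big)dx-\langle H,U\rangle+\frac b2\|U\|^2, \tag{2.2}$$
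where $U\in\mathring H^{1/2}$ solves $\Lambda U=\rho-\bar\rho$. The admissible classes are
$$\mathcal A_{\bar\rho}=\{\rho:\ u-\bar u\in\mathring H^{1/2},\ \rho-\bar\rho\in\mathring H^{-1/2}\},\qquad \mathcal A^+_{\bar\rho}=\{\rho\in\mathcal A_{\bar\rho}:\ \rho\ge0\}.$$
We normalize $b$ as in the theorems of [8], so the Coulomb term has the kernel $b/(4\pi|x-y|)$.

A single point charge corresponds to $\mu=\delta_0$. In that case $1/a$ and $b$ are both proportional to the physical valence of the charge [8, Sec. 2]. Hence $ab$ depends only on the layer and the substrate.

We call minimizers over $\mathcal A_{\bar\rho}$ *global minimizers*. By [8, Secs. 6.1 and 7.1] they exist, and there is exactly one minimizer $\rho_+$ over $\mathcal A^+_{\bar\rho}$. Moreover, $\rho_+>0$ everywhere unless $\rho_+\equiv0$.

If $\rho-\bar\rho\in L^1$, we define the *excess charge*
$$q(\rho)=\frac b{2\pi}\int(\rho-\bar\rho)\,dx-Z .$$
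Exact screening means $q=0$.

## 3. Statement of results

Set
$$a_c=\frac{\Gamma^2(\frac14)}{2\Gamma^2(\frac34)}\approx4.3769,\qquad \lambda(p)=\frac{2\,\Gamma(\frac{1+p}2)\,\Gamma(\frac{2-p}2)}{\Gamma(\frac{1-p}2)\,\Gamma(\frac p2)}\quad(0<p<2),$$
and
$$\kappa=\frac{1+\sqrt{1-4ab}}2\quad\text{if } ab\le\tfrac14,\qquad\qquad \theta=e^{-\pi/\sqrt{4ab-1}}\quad\text{if } ab>\tfrac14 .$$

Our first result strengthens [8, Theorem 3.1] for the potentials (2.1). It assumes nothing about the sign of $\mu$ or of the minimizer.

**Theorem 3.1.** *Let $\rho$ be a minimizer of $E$ over $\mathcal A_{\bar\rho}$ or over $\mathcal A_{\bar\rho}^+$. Then $\rho-\bar\rho\in L^1\cap L^\infty$, and the following hold.*

*(i) If $\bar\rho>0$, then $\rho(x)-\bar\rho=O(|x|^{-3})$ as $|x|\to\infty$, and $q(\rho)=0$.*

*(ii) If $\bar\rho=0$, then $\rho(x)=O((|x|\log|x|)^{-2})$. If in addition $ab>1/4$ or $q(\rho)\neq0$, then $\rho(x)=O(|x|^{-2-\delta})$ for some $\delta>0$.*

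*(iii) If $\rho$ is a global minimizer, then $|q(\rho)|\le a/a_c$.*

In particular, the Coulomb energy of every minimizer is an absolutely convergent integral. The constant in (iii) is optimal: if $\bar\rho=0$, $\mu\ge0$ and $Z\le a/a_c$, the only minimizer is $\rho=0$ (see Sec. 7.1), and then $q=-Z$.

The next theorem treats all larger positive charges. It shows that the first rate in (ii) is attained.

**Theorem 3.2.** *Let $\bar\rho=0$, $\mu\ge0$ and $Z>a/a_c$. Then $\rho_+>0$, and the following hold.*

*(i) If $ab\le1/4$, then $q(\rho_+)=0$ and*
$$\lim_{|x|\to\infty}(|x|\log|x|)^2\rho_+(x)=\frac{\kappa^2}{b^2}.$$

*(ii) If $ab>1/4$, then $0<q(\rho_+)\le\theta Z$. Moreover, $|x|^{2s}\rho_+(x)$ has a finite positive limit as $|x|\to\infty$, where $s\in(1,2)$ is the unique solution of $a\lambda(s)=-q(\rho_+)$.*

The equation for $s$ is the one predicted in [8]. That prediction is therefore correct for $ab>1/4$ and fails for $ab\le1/4$. As $a\to0$, the constant in (i) tends to the Thomas–Fermi constant of [6, 9].

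We now turn to the sign of global minimizers.

**Theorem 3.3.**

*(i) Let $ab\le1/4$. For every $\mu\ge0$ and every $\bar\rho\ge0$, the density $\rho_+$ is the only global minimizer.*

*(ii) Let $ab>1/4$ and $\bar\rho=0$. The same conclusion holds if $\mu\ge0$ and $\theta Z\le a/a_c$.*

*(iii) Let $ab>1/4$ and $\bar\rho=0$. There is a finite collection of positive point charges for which every global minimizer changes sign.*

Consider $\mu=\delta_0$ and $\bar\rho=0$. Parts (i) and (ii) prove the positivity conjecture of [8] for all $a$ when $b\le1$. Indeed, if $ab>1/4$ and $L=\log(a_c/a)>0$, then
$$(4ab-1)L^2\le4a_cL^2e^{-L}\le16a_ce^{-2}<\pi^2,$$
so $\theta<a/a_c$. This covers the case $a=b=1$ computed numerically in [8]. In general, however, the conjecture is false.

**Theorem 3.4.** *Let $\bar\rho=0$ and $\mu=\delta_0$. There are universal constants $c,C>0$ such that, if $a+(ab)^{-1}\le c$, then*
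$$\frac{q(\rho_+)}a\ \ge\ \frac{a_c}4-C\Big(a+\frac1{ab}\Big)^{1/3}>\frac1{a_c},$$
*and every global minimizer changes sign.*

Thus, when $ab$ is large, a strong positive charge can bind so many electrons that the resulting negative ion binds holes. We do not locate the transition between the regimes of Theorems 3.3(ii) and 3.4, and we do not address uniqueness of sign-changing minimizers.

## 4. Preliminaries

Throughout, $h_d(x)=(d^2+|x|^2)^{-1/2}$ and $h=h_1$. We fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

### 4.1. Functional setting

We have $\mathring H^{1/2}\subset L^4$ and $L^{4/3}\subset\mathring H^{-1/2}$; see [8, Sec. 4.1]. In particular, $\|v\|\le C\|\nabla v\|_{L^{4/3}}$. For $\psi\in L^{4/3}$, the solution $w\in\mathring H^{1/2}$ of $\Lambda w=\psi$ is $I\psi:=(2\pi|x|)^{-1}*\psi$, and $\langle I\psi,v\rangle=\int\psi v$ for all $v\in\mathring H^{1/2}$.

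Hardy's inequality reads
$$\int\frac{v^2}{|x|}\,dx\le a_c\|v\|^2. \tag{4.1}$$
Its constant is optimal, even among non-negative $v\in C_c^\infty(\mathbb R^2\setminus\{0\})$; see [5]. Translating and integrating against $\mu\ge0$ gives
$$\int Hv^2\,dx\le Za_c\|v\|^2. \tag{4.2}$$

We also need the standard ground state inequality, cf. [5].

**Lemma 4.1.** *Let $w\in\mathring H^{1/2}\cap C^{1,1/2}$ be positive, with $|\Lambda w|\le Cw/|x|$. Then $\int(\Lambda w/w)v^2\le\|v\|^2$ for all $v\in\mathring H^{1/2}$, with equality for $v=w$.*

*Proof.* By (4.1), the identity $\langle w,\varphi\rangle=\int\varphi\Lambda w$ extends from $C_c^\infty$ to $\mathring H^{1/2}$. The choice $\varphi=w$ gives the equality. For $v\in C_c^\infty$, take $\varphi=v^2/w$ and use
$$(w(x)-w(y))\Big(\frac{v(x)^2}{w(x)}-\frac{v(y)^2}{w(y)}\Big)\le(v(x)-v(y))^2 .$$
The general case follows by density and (4.1). ∎

### 4.2. Maximum principle and interior regularity

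If $w\in L^1(h^3dx)$ is of class $C^{1,1/2}$ near $x_0$, then
$$\Lambda w(x_0)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{w(x_0)-w(y)}{|x_0-y|^3}\,dy. \tag{4.3}$$
Hence $\Lambda w(x_0)>0$ at a global maximum point, unless $w$ is constant almost everywhere. We call this the *maximum principle*. It has the following immediate consequence.

**Lemma 4.2.** *Let $w\in L^1(h^3dx)$ be locally $C^{1,1/2}$ near $\{|x|\ge R\}$ and tend to zero at infinity. Suppose that $w\le0$ for $|x|\le R$, and that $\Lambda w+Ww\le0$ for $|x|>R$, where $W\geq 0$. Then $w\le0$.*

We use the following regularity results from [11, Propositions 2.8 and 2.9] and [10, Sec. 2].

- If $w$ is bounded and $\Lambda w\in C^{1/2}\cap L^\infty$, then $w\in C^{1,1/2}$.
- The $C^{1/2}(B_{1/2})$ norm of $w$ is controlled by its $L^1(h^3dx)$ norm and the $L^\infty(B_2)$ norms of $w$ and $\Lambda w$. If these are finite and $\Lambda w\in C^{1/2}_{loc}(B_2)$, then $w\in C^{1,1/2}_{loc}(B_2)$.

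### 4.3. Power-like functions

For $0<p<2$ and $x\ne0$ one has the classical formula
$$\Lambda|x|^{-p}=\lambda(p)|x|^{-p-1}.$$
It follows from the Fourier transform of $|x|^{-p}$ for $p<1$ (cf. [5]), and then by analyticity in $p$. By (4.3), $\lambda$ is concave. Also
$$\lambda(\tfrac12)=\frac1{a_c},\qquad\lambda(1)=0,\qquad\lambda(\tfrac32)=-\frac{a_c}4,\qquad\lambda(2^-)=-\infty .$$
Therefore $\lambda$ is a strictly decreasing bijection from $(1,2)$ onto $(-\infty,0)$.

We write $w=\mathcal O(\varepsilon h_d^p)$ if $w$ is smooth and $|\nabla^lw|\le C_l\,\varepsilon h_d^{p+l}$ for all $l\ge0$, with $C_l$ independent of $\varepsilon$ and $d$.

**Lemma 4.3.** *If $w=\mathcal O(h_d^p)$ with $0\le p<2$, then $\Lambda w=\mathcal O(h_d^{p+1})$. Furthermore, $\Lambda h^3=\mathcal O(h^3)$, and*
$$\Lambda h_d^p=\lambda(p)h_d^{p+1}+\mathcal O(d^{2-p}h_d^3)\qquad(0<p<2). \tag{4.4}$$

*Proof.* By scaling we may take $d=1$. Fix $x_0$ and put $R=1/h(x_0)$. Split $w=w_1+w_2$, where $w_1(x)=\eta(8(x-x_0)/R)\,w(x)$. On the support of $w_1$ the function $h$ is comparable to $1/R$. Rescaling $w_1$, and differentiating (4.3) for $w_2$, we get
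$$|\nabla^l\Lambda w(x_0)|\le CR^{-p-1-l}+C\int\frac{|w(y)|}{(R+|y|)^{3+l}}\,dy .$$
The right side is $O(R^{-p-1-l})$ if $p<2$, and $O(R^{-3-l})$ if $p>2$. This proves the first two claims.

For (4.4), only $|x_0|\ge2$ needs attention. Apply the same estimate to $h^p-|x|^{-p}$, which is integrable and obeys the bounds of $\mathcal O(h^{p+2})$ on $|x|\ge1$. ∎

## 5. Variational setting

### 5.1. The Euler–Lagrange system

Let $\rho=|u|u$ be a minimizer over either class, and put $\phi=\bar u+H-bU$. By [8, Secs. 6.2, 6.3 and 7.1], the functions $u-\bar u$ and $U$ are bounded, belong to $C^{1/2}(\mathbb R^2)$ and vanish at infinity, and
$$a\Lambda u=|u|(\phi-u),\qquad \Lambda\phi=\sigma+b\bar\rho-b|u|u \tag{5.1}$$
in the sense of distributions. By Sec. 4.2, $u,\phi\in C^{1,1/2}$, and (5.1) holds pointwise.

From now on, a *solution* is a pair satisfying (5.1) such that $u-\bar u$ and $\phi-\bar u$ belong to $\mathring H^{1/2}\cap C^{1,1/2}$ and vanish at infinity.

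When $\bar\rho=0$, the system is invariant under $(u,\phi,\mu)\mapsto(-u,-\phi,-\mu)$. For $X=(u,\phi)$ it takes the form
$$\Lambda X=|u|AX+\sigma\mathbf e,\qquad A=\begin{pmatrix}-1/a&1/a\\-b&0\end{pmatrix},\qquad\mathbf e=\begin{pmatrix}0\\1\end{pmatrix}.$$
We give the $(u,\phi)$-plane the scalar product $\xi\cdot\xi'=ab\,\xi_1\xi_1'+\xi_2\xi_2'$ and the associated norm. Then
$$\xi\cdot A\xi=-b\xi_1^2. \tag{5.2}$$

### 5.2. Pointwise bounds

Let $H^*$ be given by (2.1) with $|\mu|$ in place of $\mu$. Then $H^*\le Ch$ and $\Lambda H^*\ge|\sigma|$.

**Lemma 5.1.** *If $\bar\rho=0$, every solution satisfies $|X|\le H^*$ and $\int|x||u|^3\,dx<\infty$.*

*Proof.* Let $\beta\in C_c^\infty$ satisfy $0\le\beta\le b|u|^3/|X|$. Here the quotient is extended continuously by zero where $X=0$.

Suppose that $|X|+I\beta-H^*$ has a positive maximum at $x_0$. Let $\nu=X(x_0)/|X(x_0)|$, or $\nu=0$ if $X(x_0)=0$. Then $w=\nu\cdot X+I\beta-H^*$ also has a positive maximum at $x_0$. But by (5.2), at $x_0$ we have
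$$\Lambda w=-\frac{b|u|^3}{|X|}+\beta+\sigma\,\nu\cdot\mathbf e-\Lambda H^*\le0,$$
which contradicts the maximum principle.

Hence $|X|+I\beta\le H^*$. Multiplying by $|x|$ and letting $|x|\to\infty$ gives $\int\beta\le2\pi|\mu|(\mathbb R^3)$. Taking the supremum over $\beta$ and using $|X|\le C/|x|$ completes the proof. ∎

**Lemma 5.2.** *If $ab\le1/4$, $\mu\ge0$ and $\bar\rho\ge0$, every solution satisfies $\phi\ge\kappa u\ge0$.*

*Proof.* Since $\kappa(1-\kappa)=ab$, the function $w=\phi-\kappa u$ satisfies
$$\Lambda w+\frac\kappa a|u|w=\sigma+b\bar\rho\ge0 .$$
It tends to $(1-\kappa)\bar u\ge0$ at infinity and cannot have a negative minimum. So $w\ge0$. The equation $a\Lambda u=|u|(w-(1-\kappa)u)$ then excludes a negative minimum of $u$. ∎

**Lemma 5.3.** *If $ab>1/4$, $\mu\ge0$ and $\bar\rho=0$, every solution satisfies $\phi\ge-\theta H$.*

*Proof.* By Lemma 5.1 we may assume $\mu\ne0$, so that $H>0$. Let $K$ be the closed convex hull of $\{e^{\tau A}\mathbf e:\tau\ge0\}$. This set is compact by (5.2), and $e^{\tau A}K\subset K$ for $\tau\ge0$. We claim that $X(x)\in H(x)K$ for all $x$.

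If not, $D(x)=\operatorname{dist}(X(x),H(x)K)$ has a positive maximum at some $x_0$. Projecting onto $H(x_0)K$, write
$$X(x_0)=H(x_0)\xi+D(x_0)\nu ,$$
where $\xi\in K$, $|\nu|=1$, and $\nu\cdot\xi'\le\nu\cdot\xi$ for all $\xi'\in K$. The choices $\xi'=\mathbf e$ and $\xi'=e^{\tau A}\xi$ show that $\nu\cdot(\mathbf e-\xi)\le0$ and $\nu\cdot A\xi\le0$.

The function $w=\nu\cdot(X-H\xi)$ satisfies $w\le D$, with equality at $x_0$. So it has a positive maximum there. However, at $x_0$,
$$\Lambda w=|u|H\,\nu\cdot A\xi+|u|D\,\nu\cdot A\nu+\sigma\,\nu\cdot(\mathbf e-\xi)\le0 .$$
This contradiction proves the claim.

The second component $y(\tau)$ of $e^{\tau A}\mathbf e$ solves
$$ay''+y'+by=0,\qquad y(0)=1,\quad y'(0)=0 .$$
Its successive extreme values are $1,-\theta,\theta^2,\dots$. Hence $K\subset\{\xi_2\ge-\theta\}$. ∎

### 5.3. A criterion for minimality

Let $\bar\rho=0$. Let $\rho=|u|u$ and $\tilde\rho=|v|v$ belong to $\mathcal A_0\cap L^{4/3}$, with potentials $U$ and $\tilde U$, and put $\phi=H-bU$. Expanding the Coulomb term gives
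$$E(\tilde\rho)-E(\rho)=a\big(\|v\|^2-\|u\|^2\big)+\int\Big(\tfrac23|v|^3-\tfrac23|u|^3-\phi(\tilde\rho-\rho)\Big)dx+\frac b2\|\tilde U-U\|^2. \tag{5.3}$$
By Lemma 5.1, all minimizers belong to $L^{4/3}$.

**Lemma 5.4.** *In this setting, suppose that $u\ge0$ and $u+|\phi|\le Ch$. Suppose also that the form*
$$Q(w)=a\|w\|^2+\int(u-\phi)w^2\,dx$$
*is non-negative on $\mathring H^{1/2}$, and that $Q(u)=0$. Then*
$$E(\tilde\rho)-E(\rho)\ge a\|v_-\|^2+\int\phi v_-^2\,dx+\frac b2\|\tilde U-U\|^2. \tag{5.4}$$
*The hypotheses hold for every solution with $u>0$.*

*Proof.* We have $\|v\|^2\ge\|v_+\|^2+\|v_-\|^2$ and, by convexity, $\frac23(|v|^3-u^3)\ge u(v_+^2-u^2)$. So the right side of (5.3) exceeds that of (5.4) by at least $Q(v_+)-Q(u)\ge0$. The last statement follows from (5.1) and Lemmas 4.1 and 5.1. ∎

## 6. Proof of Theorems 3.1 and 3.2

### 6.1. The far field at the neutrality point

**Proposition 6.1.** *Let $\bar\rho=0$, let $(u,\phi)$ be a solution, and let $\rho=|u|u$. Then $\rho\in L^1$ and $|x|\phi(x)\to-q(\rho)$ as $|x|\to\infty$. Moreover, one of the following holds.*

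*(a) $u=O(|x|^{-1-\delta})$ for some $\delta>0$.*

*(b) $q(\rho)=0$, and the equation $\varkappa^2-\varkappa+ab=0$ has a real root $\varkappa$ such that $(|x|\log|x|)\,|u|\to\varkappa/b$ and $\phi/u\to\varkappa$.*

*In case (a), also $|x|\phi+q(\rho)=O(|x|^{-\delta})$ for some $\delta>0$. Case (b) requires $ab\le1/4$.*

*Proof.* Write $x=e^t\omega$ with $(t,\omega)\in\mathbb R\times S^1$. We regard this cylinder as a group, give $S^1$ total measure one, and denote the mean over $S^1$ by $[\,\cdot\,]$. Put
$$f=|x|u,\qquad g=|x|\phi,\qquad F=\frac1a|f|(g-f),\qquad G=|x|^2\sigma-b|f|f .$$
These functions are bounded by Lemma 5.1 and are $O(e^t)$ as $t\to-\infty$. Also $|x|^2\sigma=O(e^{-|t|})$.

By (5.1), $u=I(|x|^{-2}F)$ and $\phi=I(|x|^{-2}G)$. In the new variables, these identities become
$$f=m+k*F,\qquad g=n+k*G, \tag{6.1}$$
where
$$m(t)=\int_{-\infty}^t[F],\qquad n(t)=\int_{-\infty}^t[G]=\frac1{2\pi}\int_{|x|<e^t}(\sigma-b\rho)\,dx,$$
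and, viewing $\omega$ as a complex number,
$$k(t,\omega)=\frac1{|\omega-e^{-t}|}-\mathbf 1_{\{t>0\}}.$$
The kernel is $O(e^{-|t|})$ for $|t|\ge1$ and $O((|t|+|\omega-1|)^{-1})$ for $|t|\le1$. Consequently
$$e^{2|t|/3}k\in L^1\cap L^{3/2}(\mathbb R\times S^1). \tag{6.2}$$
All limits below are taken as $t\to+\infty$, uniformly in $\omega$.

*Step 1: $f\to0$.* By (6.1), $f$ is uniformly continuous. By Lemma 5.1, it belongs to $L^3(\mathbb R\times S^1)$. So $f\to0$. It follows that $F$, $G$, $m$ and $g-n$ all tend to zero.

*Step 2: $n$ converges.* The function $n$ is bounded. Suppose that it has no limit. Then there are an interval $[n_1,n_2]\not\ni0$ with $n_1<n_2$, and time intervals $J_i$ escaping to infinity, on which $n$ stays in $[n_1,n_2]$ and passes from one endpoint to the other.

For large $i$, the function $g-f$ has a fixed sign on $J_i\times S^1$ and is bounded away from zero there. Hence
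$$\int_{J_i}[|f|]\le C\Big|\int_{J_i}m'\Big|\to0 .$$
This gives $n_2-n_1\le\int_{J_i}[|G|]\to0$, a contradiction. Denote the common limit of $n$ and $g$ by $-q$.

*Step 3: if $q\ne0$, then (a) holds.* By symmetry, assume $q>0$. Then $[|f|]\le-Cm'$ for $t\ge t_0$, so $[|f|]$ is integrable. For $0<\delta\le\frac12$ and $N\ge1$, set
$$\gamma(t)=\min(e^{\delta t},N),\qquad S=\int_{\mathbb R}\gamma\,[|f|]\,dt<\infty .$$
We have $0\le\gamma'\le\delta\gamma$ and $\gamma(t)\le e^{|t-t'|/2}\gamma(t')$. Integrate by parts, and then use (6.1), (6.2) and $|F|\le C|f|$. This gives
$$S\le C+C\delta\int_{t_0}^\infty\gamma|m|\,dt\le C+C'\delta S,$$
with constants independent of $\delta$ and $N$. Fixing $\delta$ small and letting $N\to\infty$, we obtain $\int e^{\delta t}[|f|]\,dt<\infty$.

It follows that $|m(t)|\le C\int_t^\infty[|f|]=O(e^{-\delta t})$. It also follows that $e^{\delta t/3}F\in L^3$, so $k*F=O(e^{-\delta t/3})$ by (6.2) and Hölder's inequality. Thus $f=O(e^{-\delta t/3})$.

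*Step 4: if $q=0$ and (a) fails, then $f/m\to1$.* Define
$$M(t)=\max_{t',\omega'}\,e^{-|t-t'|/3}|f(t',\omega')| .$$
Then $M(t')\le e^{|t-t'|/3}M(t)$. In particular, $e^{t/3}M(t)$ is non-decreasing. It tends to infinity, since otherwise (a) would hold. Because $g-f\to0$, (6.2) and dominated convergence give
$$f-m=k*F=o(M),\qquad m'=o(M). \tag{6.3}$$

Let $(t^*,\omega^*)$ attain the maximum defining $M(t)$. Then $t^*\to\infty$, because $e^{t/3}M(t)\le e^{t^*/3}\sup|f|$. Also
$$M(t^*)\le e^{|t-t^*|/3}M(t)=|f(t^*,\omega^*)| .$$
By (6.3), it follows that
$$f(t',\omega)=(1+o(1))\,f(t^*,\omega^*)\qquad\text{for } |t'-t^*|\le1,\ \omega\in S^1 .$$
If $t$ is large and $|t-t^*|>1$, moving $t^*$ one unit towards $t$ would increase the maximized quantity. Hence $|t-t^*|\le1$, and so $|f(t,\omega)|=(1+o(1))M(t)$.

By (6.3), $|m|/M\to1$ and $f/m\to1$. By symmetry we may assume that $m>0$ for large $t$.

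*Step 5: under the same assumptions, (b) holds.* Since $e^{-t/3}=o(m)$, we have $G=-bm^2(1+o(1))$. By (6.2), also $g-n=k*G=O(m^2)$. Therefore
$$am'=m\big(n-m+o(m+|n|)\big),\qquad n'=-bm^2(1+o(1)). \tag{6.4}$$
As $n\to0$, the second equation shows that $n>0$ for large $t$.

Introduce the time $\tau=\int^t m$ and the vector $Y=(m,n)$. Then $dY/d\tau=AY+o(|Y|)$. Thus $\log|Y|$ has a bounded derivative in $\tau$, and $Y\to0$ forces $\tau\to\infty$. The angle $\alpha=\arctan(m/n)\in(0,\pi/2)$ satisfies
$$a\frac{d\alpha}{d\tau}=P(\alpha)+o(1),\qquad P(\alpha)=\cos^2\alpha-\sin\alpha\cos\alpha+ab\sin^2\alpha .$$
The function $P$ has at most two zeros in $[0,\pi/2]$, and none at the endpoints. For large $\tau$, a closed interval free of zeros of $P$ can be crossed by $\alpha$ in one direction only. Hence $\alpha$ converges. Since $\tau\to\infty$, its limit is a zero of $P$.

This means that $n/m\to\varkappa$, where $\varkappa^2-\varkappa+ab=0$. By (6.4), $(1/n)'\to b/\varkappa^2$. Hence $tn\to\varkappa^2/b$, $tf\to\varkappa/b$ and $g/f\to\varkappa$.

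*Conclusion.* In both cases $\rho\in L^1$, and the formula for $n$ gives $q=q(\rho)$. In case (a), $G$ decays exponentially in $t$. The same is then true of $n+q$ and $k*G$, and hence of $g+q$. ∎

### 6.2. Instability of a supercritical net charge

**Lemma 6.2.** *In the setting of Proposition 6.1, suppose that $q=q(\rho)$ satisfies $|q|>a/a_c$. Then there is a non-negative $\varphi\in C_c^\infty$ such that $v=u-(\operatorname{sgn}q)\varphi$ satisfies $E(|v|v)<E(\rho)$.*

*Proof.* Since (4.1) is sharp, there is $0\le\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $a\|\psi\|^2<|q|\int\psi^2/|x|$. Take $\varphi(x)=\varepsilon R^{-1}\psi(x/R)$.

By Proposition 6.1 and (5.1), as $R\to\infty$,
$$Ru(Rx)\to0,\qquad R^2(\Lambda u)(Rx)\to0,\qquad R\phi(Rx)\to-q/|x|,$$
uniformly on the support of $\psi$. With $\tilde\rho=|v|v$, it follows that $R^2(\tilde\rho-\rho)(Rx)\to-(\operatorname{sgn}q)\varepsilon^2\psi^2$ uniformly, with fixed compact support. Also $R\langle u,\varphi\rangle\to0$. Changing variables in (5.3), we find
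$$\lim_{R\to\infty}R\big(E(\tilde\rho)-E(\rho)\big)=\varepsilon^2\Big(a\|\psi\|^2-|q|\int\frac{\psi^2}{|x|}\Big)+\frac{2\varepsilon^3}3\int\psi^3+\frac{b\varepsilon^4}2\|I(\psi^2)\|^2 .$$
This is negative for small $\varepsilon>0$. ∎

### 6.3. Proof of Theorem 3.1

For $\bar\rho=0$, all assertions follow from Proposition 6.1 and Lemma 6.2. It remains to prove (i), which also implies (iii) when $\bar\rho>0$.

Let $Y=(u-\bar u,\phi-\bar u)$. For large $|x|$ we have $u>0$ and
$$\Lambda Y=\tilde A(x)Y+\sigma\mathbf e,\qquad\tilde A=\begin{pmatrix}-u/a&u/a\\-b(u+\bar u)&0\end{pmatrix}.$$
The limit of $\tilde A$ at infinity has negative trace and positive determinant. By Lyapunov's lemma, there are a scalar product and constants $c,R>0$ such that $\xi\cdot\tilde A(x)\xi\le-2c|\xi|^2$ for $|x|\ge R$. We use this scalar product for the rest of the proof.

Let $B(x)=Ch^3(x/L)$. By Lemma 4.3 we can fix $L$ so large that $|\Lambda B|\le cB$. We then fix $C$ so that $|\sigma\mathbf e|\le cB$ everywhere and $|Y|\le B$ for $|x|\le R$.

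Suppose that $|Y|-B$ has a positive maximum at $x_0$. With $\nu=Y(x_0)/|Y(x_0)|$, the maximum principle gives
$$0<\Lambda(\nu\cdot Y-B)(x_0)\le-2c|Y(x_0)|+2cB(x_0)<0 ,$$
which is absurd. Hence $Y=O(|x|^{-3})$.

Now $\phi-\bar u$ and $\Lambda\phi$ are both integrable. Evaluating the Fourier transform at zero gives $\int\Lambda\phi=0$, that is, $q(\rho)=0$. ∎

### 6.4. Proof of Theorem 3.2

The pair $(0,H)$ is a solution with $q=-Z$. Lemma 6.2 therefore gives $\inf_{\mathcal A_0^+}E<0$, so $u=\sqrt{\rho_+}>0$. From now on $q=q(\rho_+)$.

*Step 1: the sign of $q$.* Suppose that $q\le0$. Then $\liminf_{|x|\to\infty}|x|\Lambda u/u\ge0$. Given $p\in(1,2)$, put $W=-\lambda(p)/(2|x|)>0$. By (4.4),
$$(\Lambda+W)h^p\le0\le(\Lambda+W)u\qquad\text{for large }|x| .$$
Lemma 4.2 gives $u\ge c_ph^p$ with $c_p>0$. As $p$ is arbitrary, case (a) of Proposition 6.1 is excluded. Thus $q\le0$ implies case (b).

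If $ab\le1/4$, then $\phi\ge\kappa u>0$ by Lemma 5.2. So $q\le0$, and (b) holds with $\varkappa\ge\kappa$. Since $\kappa$ is the larger root, $\varkappa=\kappa$. This proves (i).

If $ab>1/4$, case (b) is impossible, so $q>0$. Lemma 5.3 gives $q\le\theta Z$. It remains to find the asymptotics in this case.

*Step 2: two-sided bounds.* Now put $W=(u-\phi)/a$. By Proposition 6.1,
$$\Lambda u+Wu=0,\qquad W=-\frac{\lambda(s)}{|x|}+O(|x|^{-1-2\delta}),$$
for some $\delta>0$, which we choose so that $s+2\delta<2$. Let $c_0=\lambda(s)-\lambda(s+\delta)>0$. By (4.4),
$$(\Lambda+W)\big(h^s\mp\tfrac12h^{s+\delta}\big)=\pm\tfrac12c_0|x|^{-s-1-\delta}+O(|x|^{-s-1-2\delta}).$$
Since $W>0$ for large $|x|$, Lemma 4.2 yields $c_1h^s\le u\le C_1h^s$ with $c_1>0$.

*Step 3: existence of the limit.* Let $\ell=\liminf_{|x|\to\infty}|x|^su(x)$, and choose points $x_i$ realizing it. Put $R_i=|x_i|\geq 1$ and
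$$u_i(x)=R_i^su(R_ix),\qquad W_i(x)=R_iW(R_ix).$$
Then $(\Lambda+W_i)u_i=0$ and $0<u_i\le C_1|x|^{-s}\in L^1(h^3dx)$.

By Sec. 4.2 and dominated convergence, a subsequence converges locally uniformly in $\mathbb R^2\setminus\{0\}$ to a $C^{1,1/2}_{loc}$ solution of $\Lambda u_\infty=\lambda(s)u_\infty/|x|$. The difference $u_\infty-\ell|x|^{-s}$ is a non-negative solution of the same equation, and it vanishes at a point of the unit circle. By the maximum principle, $u_\infty=\ell|x|^{-s}$.

Given $\varepsilon>0$, define
$$B(x)=\begin{cases}(\ell+2\varepsilon)|x|^{-s}-\varepsilon|x|^{-s-\delta},&|x|\ge1,\\ C_1|x|^{-s},&|x|<1.\end{cases}$$
For $|x|\ge2$, the modification inside the unit disc contributes $O(|x|^{-3})$ to $\Lambda B$. Hence, uniformly in $i$,
$$(\Lambda+W_i)B=\varepsilon c_0|x|^{-s-1-\delta}+O(|x|^{-s-1-2\delta}).$$
Fix $L\geq 2$ so that this expression and $W_i$ are positive for $|x|\ge L$ and all $i$. For large $i$ we have $u_i\le B$ on $0<|x|\le L$. By Lemma 4.2, $u_i\le B$ everywhere. Therefore $\limsup_{|x|\to\infty}|x|^su\le\ell+2\varepsilon$. Letting $\varepsilon\to0$ gives $|x|^su\to\ell\in(0,\infty)$. ∎

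## 7. Proof of Theorems 3.3 and 3.4

Both results on sign change rest on the following observation.

**Lemma 7.1.** *Let $\bar\rho=0$ and $\mu\ge0$. If $q(\rho_+)>a/a_c$, then every global minimizer changes sign.*

*Proof.* By Theorem 3.1(iii), $\rho_+$ is not a global minimizer. So no global minimizer is non-negative, and $\inf_{\mathcal A_0}E<E(\rho_+)\le0$. On the other hand, all terms of (2.2) are non-negative for a non-positive density in $L^{4/3}$. ∎

### 7.1. Proof of Theorem 3.3

*(i)* By Lemma 5.2, every global minimizer is non-negative. It therefore equals $\rho_+$.

*(ii)* Suppose first that $Z\le a/a_c$. By (4.2), Lemma 5.4 applies with $u=0$ and $\phi=H$. It shows that zero is the only global minimizer, whatever the value of $ab$.

If $Z>a/a_c$, apply Lemma 5.4 with $\rho=\rho_+>0$ and with $\tilde\rho=|v|v$ a global minimizer. By Lemma 5.3 and (4.2),
$$0\ge E(\tilde\rho)-E(\rho_+)\ge(a-\theta Za_c)\|v_-\|^2+\frac b2\|\tilde U-U\|^2 .$$
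Hence $\tilde\rho=\rho_+$.

*(iii)* Fix $Z_0>a/a_c$. Let $H_0$ and $\rho_0$ be the potential and the non-negative minimizer for $\mu=Z_0\delta_0$. By Theorem 3.2(ii), $q_0=q(\rho_0)>0$. Choose an integer $N$ with $Nq_0>a/a_c$, and distinct points $y_1,\dots,y_N\in\mathbb R^2$. Let $\rho_R=u_R^2>0$ be the non-negative minimizer for
$$\mu_R=Z_0\sum_{j=1}^N\delta_{(Ry_j,0)},$$
and let $H_R$ and $U_R$ be the corresponding potentials.

Since $E(\rho_R)\le0$ and $\|H_R\|\le N\|H_0\|$, the functions $u_R$ and $U_R$ are bounded in $\mathring H^{1/2}$. Fix $j$ and move the origin to $Ry_j$. Then $H_R\to H_0$ locally uniformly as $R\to\infty$. Every sequence $R\to\infty$ has a subsequence along which $u_R\to u$ and $U_R\to U$ weakly in $\mathring H^{1/2}$, strongly in $L^2_{loc}$, and almost everywhere.

Put $\phi=H_0-bU$. Passing to the limit in (5.1) and in Lemmas 4.1 and 5.1, we find
$$u\ge0,\qquad\Lambda U=u^2,\qquad abu^2+\phi^2\le H_0^2,$$
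and, for all $\varphi\in C_c^\infty$,
$$a\langle u,\varphi\rangle+\int(u-\phi)u\varphi=0,\qquad a\|\varphi\|^2+\int(u-\phi)\varphi^2\ge0 .$$
By (4.1), both relations extend to $\varphi\in\mathring H^{1/2}$. So Lemma 5.4 applies to $\rho=u^2$ for the potential $H_0$. Taking $\tilde\rho=\rho_0$ in (5.4) shows that $u^2=\rho_0$.

Thus $\rho_R(\cdot+Ry_j)\to\rho_0$ in $L^1_{loc}$ for each $j$. Summing over $N$ disjoint discs of arbitrarily large fixed radius, we obtain
$$\liminf_{R\to\infty}q(\rho_R)\ge Nq_0>a/a_c .$$
Lemma 7.1 completes the proof. ∎

### 7.2. Proof of Theorem 3.4

Assume $a\le1$, so that $u=\sqrt{\rho_+}>0$. Put
$$\varepsilon=(ab)^{-1/2},\qquad\delta=a^{1/2}+\varepsilon,\qquad\lambda_*=\lambda(\tfrac32)=-a_c/4 .$$
All constants in this subsection, including those in $\mathcal O$, are independent of $a$ and $b$.

The rescaled functions $v(x)=b^{1/2}a^{-3/2}u(x/a)$ and $\chi(x)=a^{-2}\phi(x/a)$ satisfy
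$$\frac{\Lambda v}v+\varepsilon v=\chi,\qquad\Lambda\chi=h_a^3-v^2,\qquad\int v^2=\frac{2\pi}a\big(1+q(\rho_+)\big). \tag{7.1}$$
We first construct an approximate solution whose total charge is known exactly.

**Lemma 7.2.** *If $\delta$ is small enough, there are smooth functions $w,\chi_*,r\in\mathring H^{1/2}$ with $w>0$ and $w^2=h_a^3(1+\mathcal O(\delta))$ such that*
$$\frac{\Lambda w}w+\varepsilon w=\chi_*+r,\qquad\Lambda\chi_*=h_a^3-w^2,\qquad\int w^2=\frac{2\pi}a-2\pi\lambda_*, \tag{7.2}$$
*and $\|r\|\le C\delta$.*

*Proof.* Recall from (2.1) that $\Lambda h_a=ah_a^3$ and $\int h_a^3=2\pi/a$. Starting from $\zeta_0=0$, define for $j=0,1,2,3$
$$w_j=\big((1-\lambda_*a)h_a^3-\Lambda\zeta_j\big)^{1/2},\qquad\psi_j=\frac{\Lambda w_j}{w_j}+\varepsilon w_j-\lambda_*h_a,\qquad\zeta_{j+1}=\eta\psi_j .$$
We show by induction that these functions are well defined and that
$$\zeta_j-\zeta_{j-1}=\mathcal O(\delta h_a^{p_j}),\qquad p_j=2-\tfrac j2,\qquad j=1,\dots,4. \tag{7.3}$$
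By (4.4), $\psi_0=\mathcal O(\delta h_a^{3/2})$. This gives the case $j=1$.

Assume (7.3) up to some $j\le3$. Then
$$\Lambda(\zeta_j-\zeta_{j-1})=\mathcal O(\delta h_a^{p+1})\qquad\text{for both } p=p_j\text{ and }p=2 .$$
For $p=p_j$, this is Lemma 4.3. For $p=2$ and $|x|\le4$, it follows because $h_a\ge1/5$ there. For $p=2$ and $|x|\ge4$, it follows from (4.3), because $\zeta_j-\zeta_{j-1}$ is supported in $B_2$ and has $L^1$ norm at most $C\delta$.

Consequently $w_j^2=h_a^3(1+\mathcal O(\delta))$. For small $\delta$, the function $w_j$ is therefore positive, with $w_j^{\pm1}=\mathcal O(h_a^{\pm3/2})$ and $\Lambda w_j=\mathcal O(h_a^{5/2})$. For both values of $p$ we have $w_j-w_{j-1}=\mathcal O(\delta h_a^{p-1/2})$, where $0\le p-\frac12\le\frac32$. Lemma 4.3 now gives
$$\begin{aligned}\psi_j-\psi_{j-1}&=\frac{\Lambda(w_j-w_{j-1})}{w_j}-\frac{(w_j-w_{j-1})\Lambda w_{j-1}}{w_jw_{j-1}}+\varepsilon(w_j-w_{j-1})\\&=\mathcal O(\delta h_a^{p-1})+\mathcal O(\delta h_a^{p-1/2}).\end{aligned}$$
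On $B_2$ we take $p=p_j$ and use $h_a\ge1/3$. This proves (7.3) for $j+1$. Outside $B_1$ we take $p=2$ and use $h_a\le1$. This gives $(1-\eta)(\psi_j-\psi_{j-1})=\mathcal O(\delta h_a)$.

Finally, set $w=w_3$, $\chi_*=\lambda_*h_a+\zeta_3$ and
$$r=\psi_3-\zeta_3=(\zeta_4-\zeta_3)+(1-\eta)\psi_3 .$$
The first two identities in (7.2) hold by construction. The third holds because $\int\Lambda\zeta_3=0$ for $\zeta_3\in C_c^\infty$. The estimates above show that $r=O(|x|^{-1})$ and $|\nabla r|\le C\delta\min(|x|^{-1},|x|^{-2})$. Hence $\|r\|\le C\|\nabla r\|_{L^{4/3}}\le C\delta$. ∎

We now compare $v$ with $w$. Both satisfy the hypotheses of Lemma 4.1, so
$$\int\Big(\frac{\Lambda v}v-\frac{\Lambda w}w\Big)(v^2-w^2)\,dx\ge0 .$$
Also $(v-w)(v^2-w^2)\ge0$. Since $\Lambda(\chi-\chi_*)=w^2-v^2\in L^{4/3}$, equations (7.1) and (7.2) give
$$0\le\int(\chi-\chi_*-r)(v^2-w^2)\,dx=-\langle\chi-\chi_*-r,\ \chi-\chi_*\rangle .$$
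Therefore $\|\chi-\chi_*\|\le\|r\|\le C\delta$.

Testing with $\eta_R(x)=\eta(x/R)$, for which $\|\eta_R\|=R^{1/2}\|\eta\|$, we obtain
$$\int v^2\ge\int\eta_Rw^2-\langle\chi-\chi_*,\eta_R\rangle\ge\int w^2-\frac CR-C\delta R^{1/2}.$$
Choose $R=\delta^{-2/3}$ and insert the values of the two integrals from (7.1) and (7.2). This yields
$$\frac{q(\rho_+)}a\ge\frac{a_c}4-C\delta^{2/3}.$$
We have $\delta^2\le2(a+(ab)^{-1})$, and $a_c/4>1/a_c$ because $a_c>2$. So the inequalities in the theorem hold when $a+(ab)^{-1}$ is small enough. By Lemma 7.1, every global minimizer then changes sign. ∎
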